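\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Coset decision trees by least-norm interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec.intro}

This note gives a short proof of a theorem of Sanders \cite{San21} which has two readings:
\begin{itemize}
\item in computer science it says that Boolean functions of small spectral norm have small decision trees, provided we may query cosets;
\item in harmonic analysis it is a quantitative idempotent theorem for finite groups.
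\end{itemize}
We take these in turn and then compare our argument with earlier ones. The proof, in \S\S\ref{sec.not}--\ref{sec.int}, is self-contained and needs only linear algebra.

Throughout, $G$ is a finite group. For $f:G\to\C$ let $T_f$ be the operator on $L_2(G)$ given by
\[
T_fg(x):=\E_{y\in G}f(y)g(y^{-1}x).
\]
The \textbf{algebra norm} $\|f\|_{A(G)}$ is the sum of the singular values of $T_f$. For abelian $G$ this is the sum of the moduli of the Fourier coefficients of $f$, also known as the \textbf{spectral norm}.

A \textbf{coset decision tree} is a rooted binary tree carrying a coset of a subgroup of $G$ at each internal vertex, and a $0$ or a $1$ at each leaf. An input $x\in G$ walks down from the root, turning one way if it lies in the current coset and the other way if not. The output is the label of the leaf it reaches. Small trees compute functions of small algebra norm, as Kushilevitz and Mansour \cite{KM93} observed for parity queries on the cube. Sanders \cite[Theorem 1.1]{San21} established the converse with $\exp(\exp(\exp(O(M^2))))$ leaves for a function of norm at most $M$, and we prove it in the following form.

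\begin{theorem}\label{thm.tree}
Suppose that $f$ is a Boolean function on $G$ of algebra norm at most $M$. Then $f$ is computed by some coset decision tree with at most $\exp(O(M^4))$ leaves.
\end{theorem}

The second reading begins with the theorem of Cohen \cite{Coh60} and Host \cite{Hos86}: an integer-valued function in the Fourier--Stieltjes algebra of a locally compact group is a finite integer combination of indicators of open cosets. The number of cosets was bounded in terms of the norm by Green and Sanders \cite{GS08} for abelian groups, and by Sanders \cite{San11} for finite groups. The next result is \cite[Theorem 1.4]{San21}, again with a single exponential in place of three.

\begin{theorem}\label{thm.cosets}
Suppose that $f$ is an integer-valued function on $G$ of algebra norm at most $M$. Then for some $L\leq 2M^2$ we can write
\[
f=\sum_{i=1}^L\sum_{W\in G/K_i}z^{(i)}_W1_W,
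\]
where each $K_i$ is a subgroup of $G$ and each $z^{(i)}:G/K_i\to\Z$ has $\|z^{(i)}\|_{\ell_1(G/K_i)}\leq\exp(O(M^4))$.
\end{theorem}

The bound $\exp(O(M^4))$ here is not new. It is due to Carenini \cite{Car26}, building on work of Beke, Goh, Hatami, Jaffe and Naylor \cite{BGHJN26} on Schur multipliers, and the simplest proof known to us is the version of Carenini's argument in \cite[\S\S4--5]{BGHJN26}. That proof already avoids the additive combinatorics of \cite{San21}, and we keep its outer shell. One realises $f$ as a matrix coefficient of a vector, and repeatedly splits this vector into two shorter ones whose coefficients are almost integer-valued. A piece that cannot be split is supported on few cosets of its stabiliser. (Induction over almost integer-valued functions goes back to Green and Sanders, and the use of Hilbert space geometry to Host.) The work lies in finding the splitting, and this is what we do differently.

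In \cite{GS08,San21,BGHJN26} the part split off is an average of translates. To make this work, \cite[\S5]{BGHJN26} passes to translates of a common sign; extracts from these a large subset on which every linear functional is concentrated; deduces that the mean of this subset has almost integer coefficients; bounds the length of the mean from above and below; and selects a translate from which to subtract it.

We take no average, and these five steps are replaced by one. We read values of the function one at a time, keep the shortest vector consistent with what has been read, and stop once its coefficient is almost integer-valued. If this coefficient does not round to the function we were reading, then we have a splitting. If it always does, then few translates of the function are non-zero at the identity, because each can be recovered from a few of its values. The termination of the process and the shortness of the two pieces both come from Lemma \ref{lem.near}.

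The mechanics of this process are familiar from online learning. Keeping the shortest consistent vector is the maximum margin rule (see Li and Long \cite{LL02}), and we encode a run by its mistakes as Ben-David, P\'al and Shalev-Shwartz do in \cite{BPS09}. Mistake bounds were applied to Schur multipliers by Goh and Hatami \cite{GH25}, and the distance from the origin to a shrinking convex set also measures progress in \cite[Proposition 5.3]{BGHJN26}. In those two papers the purpose is to find a set over which to average. Our observation is that the learner's own guess will serve as the summand.

\section{Notation and basic facts}\label{sec.not}

We need two standard facts. The first is the description of the algebra norm by matrix coefficients (\emph{cf.}\ \cite{Eym64}).

\begin{lemma}\label{lem.rep}
Suppose that $f:G\to\C$ is not identically zero. Then there is an orthogonal representation $\pi$ of $G$ on a finite-dimensional real Hilbert space $H$, and there are $v,w\in H$ with $\|v\|=\|f\|_{A(G)}$ and $\|w\|=1$, such that $\re f(x)=\langle\pi(x)v,w\rangle$ for all $x\in G$.
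\end{lemma}

\begin{proof}
Let $\lambda$ be the left regular representation on $L_2(G)$. Then $T_f=\E_yf(y)\lambda(y)$, and so $f(x)=\tr(T_f\lambda(x)^*)$. Let $H$ be the space of operators on $L_2(G)$ with $\langle A,B\rangle:=\re\tr(AB^*)$, and put $\pi(x)A:=\lambda(x)A$. Write $T_f=U|T_f|$ with $U$ unitary, and $s:=\tr|T_f|=\|f\|_{A(G)}$. Then $v:=s^{1/2}|T_f|^{1/2}$ and $w:=s^{-1/2}U|T_f|^{1/2}$ have the required lengths and $wv^*=T_f$, whence $\langle w,\pi(x)v\rangle=\re f(x)$.
\end{proof}

Given such $H$, $\pi$ and $w$, the \textbf{coefficient} of $u\in H$ is the function $\phi_u(x):=\langle\pi(x)u,w\rangle$. It is linear in $u$, and
\begin{equation}\label{eqn.basic}
|\phi_u(x)|\leq\|u\|\quad\text{and}\quad\phi_{\pi(y)u}(x)=\phi_u(xy)\quad\text{for all }x,y\in G.
\end{equation}
We say that $u$ \textbf{$\epsilon$-represents} $g:G\to\Z$ if $|\phi_u(x)-g(x)|\leq\epsilon$ for all $x\in G$. In that case $|g|\leq\|u\|+\epsilon$, so $\|u\|\geq1-\epsilon$ unless $g$ is identically zero.

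\begin{lemma}\label{lem.near}
Suppose that $C\subset H$ is non-empty, closed and convex. Then $C$ has a unique shortest vector $u$, and
\[
\|u\|^2+\|c-u\|^2\leq\|c\|^2\quad\text{for all }c\in C.
\]
\end{lemma}

\begin{proof}
A shortest vector $u$ exists by compactness. The function $t\mapsto\|u+t(c-u)\|^2$ on $[0,1]$ is least at $0$, so $\langle u,c-u\rangle\geq0$. This is the stated inequality, and it implies uniqueness.
\end{proof}

\section{Overview and conditional proof}\label{sec.over}

Both theorems come from the following, in which $f$ need only be close to an integer-valued function.

\begin{theorem}\label{thm.main}
Suppose that $f:G\to\C$ has $\|f\|_{A(G)}\leq M$, and $g:G\to\Z$ has $\|f-g\|_\infty\leq3^{-2M^2-2}$. Then $g=g_1+\dots+g_L$ with $L\leq2M^2$, where each $g_i:G\to\Z$ has $|g_i|\leq M+1$, is constant on the left cosets of a subgroup $K_i$, and is non-zero on $N_i$ of them, and
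\[
(N_1+1)\cdots(N_L+1)\leq\exp(O(M^4)).
\]
\end{theorem}

Theorem \ref{thm.cosets} is the case $g=f$, with $z_W^{(i)}$ the value of $g_i$ on $W$. We also recover the almost integer-valued statement \cite[Theorem 3.1]{San21}. Indeed, $\exp(-11M^2)\leq3^{-2M^2-2}$ when $M\geq\frac12$, and for smaller $M$ the function $f$ rounds to zero.

\begin{proof}[Proof of Theorem \ref{thm.tree}]
Apply Theorem \ref{thm.main} with $g=f$. For $i=1,\dots,L$ in turn, query the $N_i$ cosets supporting $g_i$ until one contains $x$ or none remain. Round $i$ has $N_i+1$ outcomes, each of which determines $g_i(x)$. The resulting tree has $(N_1+1)\cdots(N_L+1)$ leaves, and $f$ is constant on the inputs reaching any given leaf, so we can label the leaves to compute $f$.
\end{proof}

Theorem \ref{thm.main} has one ingredient, which we prove in \S\ref{sec.int}. It plays the part of \cite[Lemma 2.1]{BGHJN26}.

\begin{proposition}\label{prop.split}
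Suppose that $\epsilon\in(0,\frac16]$, and $g:G\to\Z$ is non-zero and $\epsilon$-represented by a vector $v$ of length $r$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $g$ is a sum of two non-zero integer-valued functions which are $3\epsilon$-represented by vectors $v'$ and $v''$ with $\|v'\|^2+\|v''\|^2\leq r^2$;
\item[(ii)] $g$ is constant on the left cosets of a subgroup, and non-zero on at most $(4r^3\epsilon^{-2})^{9r^2}$ of them.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We may assume that $g$ is non-zero. Put $\epsilon:=3^{-2M^2-2}$ and apply Lemma \ref{lem.rep} to $f$, so that $g$ is $\epsilon$-represented by a vector of length at most $M$. Let $L\leq2M^2+1$ be the largest positive integer for which there are non-zero $g_1,\dots,g_L:G\to\Z$ and vectors $v_1,\dots,v_L$ with
\[
\sum_{i=1}^Lg_i=g,\qquad\sum_{i=1}^L\|v_i\|^2\leq M^2,\qquad\text{and each $g_i$ being $3^{L-1}\epsilon$-represented by $v_i$.}
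\]
(We have just seen that $L=1$ is possible.) Since $3^{L-1}\epsilon\leq\frac19$ we have $\frac89\leq\|v_i\|\leq M$ and $|g_i|\leq M+1$, and the lower bound shows that in fact $L\leq2M^2$.

Apply Proposition \ref{prop.split} to each $g_i$ with parameter $3^{L-1}\epsilon$. Alternative (i) would let us replace $L$ by $L+1$, so (ii) holds. Hence $1\leq N_i\leq Q^{9\|v_i\|^2}$, where $Q:=4M^3\epsilon^{-2}=\exp(O(M^2))$, and
\[
(N_1+1)\cdots(N_L+1)\leq2^LQ^{9M^2}=\exp(O(M^4)).\qedhere
\]
\end{proof}

\section{Least-norm interpolation}\label{sec.int}

It remains to prove the splitting result, which we recall.

\begin{proposition*}[Proposition \ref{prop.split}]
Suppose that $\epsilon\in(0,\frac16]$, and $g:G\to\Z$ is non-zero and $\epsilon$-represented by a vector $v$ of length $r$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $g$ is a sum of two non-zero integer-valued functions which are $3\epsilon$-represented by vectors $v'$ and $v''$ with $\|v'\|^2+\|v''\|^2\leq r^2$;
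\item[(ii)] $g$ is constant on the left cosets of a subgroup, and non-zero on at most $(4r^3\epsilon^{-2})^{9r^2}$ of them.
\end{enumerate}
\end{proposition*}

\begin{proof}
Fix an ordering of $G$. For $y\in\supp g$ the translate $g_y(x):=g(xy)$ has $g_y(1_G)\neq0$ and is $\epsilon$-represented by $\pi(y)v$. We run the following process on each such $g_y$.

Start with $C_0:=H$, $u_0:=0$ and $x_0:=1_G$. At step $j\geq0$, read the value $g_y(x_j)$ and let $u_{j+1}$ be the shortest vector in
\[
C_{j+1}:=\{u\in C_j:|\phi_u(x_j)-g_y(x_j)|\leq\epsilon\}.
\]
This set is closed and convex, and contains $\pi(y)v$. If $\phi_{u_{j+1}}$ is within $2\epsilon$ of an integer at every point of $G$, stop. Otherwise let $x_{j+1}$ be the first point at which it is not, and go on to step $j+1$.

Put $d_j:=|\phi_{u_j}(x_j)-g_y(x_j)|$. Then $d_0\geq1$, and $d_j>2\epsilon$ at every step. By (\ref{eqn.basic}) we have $\|u_{j+1}-u_j\|\geq d_j-\epsilon$, so Lemma \ref{lem.near} for $C_j$ gives $\|u_{j+1}\|^2\geq\|u_j\|^2+(d_j-\epsilon)^2$. No $u_j$ is longer than $\pi(y)v$, whence
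\begin{equation}\label{eqn.budget}
\sum_j(d_j-\epsilon)^2\leq r^2.
\end{equation}
In particular the process stops after $n\leq r^2\epsilon^{-2}$ steps. Let $h_y:G\to\Z$ be the function obtained by rounding $\phi_{u_n}$. It is $2\epsilon$-represented by $u_n$, and since $u_n\in C_1$ it has $h_y(1_G)=g_y(1_G)\neq0$.

\emph{Suppose that $h_y\neq g_y$ for some $y\in\supp g$.} Then $h_y$ and $g_y-h_y$ are both non-zero, and they are $3\epsilon$-represented by $u_n$ and $\pi(y)v-u_n$ respectively. Lemma \ref{lem.near} for $C_n$ gives $\|u_n\|^2+\|\pi(y)v-u_n\|^2\leq r^2$. Translating back by $y^{-1}$, we have (i).

\emph{Suppose instead that $h_y=g_y$ for all $y\in\supp g$.} Call step $j$ a \textbf{mistake} if $d_j\geq\frac12$, and let the \textbf{record} of $y$ be the set of pairs $(j,g_y(x_j))$ for which $j$ is a mistake. At any other step the value read is the integer nearest to $\phi_{u_j}(x_j)$. The process depends on $y$ only through the values it reads, so the record lets us replay it, and therefore determines $h_y=g_y$.

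Step $0$ is a mistake, and each mistake contributes at least $\frac19$ to (\ref{eqn.budget}), so a record has between $1$ and $9r^2$ pairs. There are at most $r^2\epsilon^{-2}$ possibilities for the first entry of a pair. There are at most $4r$ for the second, since $|g|\leq r+\frac16$ and $r\geq\frac56$. Thus there are at most $(4r^3\epsilon^{-2})^{9r^2}$ records, and at most this many distinct functions $g_y$ with $y\in\supp g$.

Finally, $g$ is constant on the left cosets of the subgroup
\[
K:=\{k\in G:g(xk)=g(x)\text{ for all }x\in G\},
\]
and $g_y=g_{y'}$ exactly when $yK=y'K$. We have therefore counted the left cosets of $K$ in $\supp g$, and (ii) holds.
\end{proof}

Mistakes are singled out only for the sake of the bound. Recording every value read gives $(4r)^{r^2\epsilon^{-2}}$ in (ii), and so $\exp(\exp(O(M^2)))$ in Theorems \ref{thm.tree} and \ref{thm.cosets}, which already suffices for the statements in \cite{San21}.

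\end{document}
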